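\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bT}{{\mathbf T}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}

\title[Special birational transformations of type $(2,1)$]{A short proof of the classification of special birational transformations of type $(2,1)$}
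\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Hwang classified the birational maps from $\BP^n$ to a manifold of Picard number 1 that are defined by quadrics, have a linear inverse, and have a nonsingular irreducible base locus. We give a short proof of their theorem. The main point is that a certain normal bundle, of rank $m$ on $\BP^m$, has top Chern class 1. This takes the place of the classification theorems of Sato, Russo and Mukai and of the induction on varieties of minimal rational tangents.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $Z \subset \BP^N$ be a projective manifold of Picard number 1. A birational map $\Phi: \BP^n \dasharrow Z$ is a {\em special birational transformation of type $(2,1)$} when
\begin{itemize}
\item[(1)] its base scheme $S \subset \BP^n$ is nonsingular and irreducible;
\item[(2)] $\Phi$ is defined by sections of $\sO_{\BP^n}(2)$ with no common factor; and
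\item[(3)] $\Phi^{-1}$ is defined by sections of $\sO_Z(1)$.
\end{itemize}
Then $S$ lies in a hyperplane $\BP^{n-1}$. The homogeneous examples are described in Chapter III of \cite{Zak}. Building on work of Ein and Shepherd-Barron \cite{ES}, Russo \cite{R}, and Alzati and Sierra \cite{AS}, Fu and Hwang proved the following.

\begin{theorem}[Theorem 1.1 in \cite{FH}]\label{t.intro}
Up to projective equivalence, the base locus $S^d \subset \BP^{n-1}$ of any special birational transformation of type $(2,1)$ is in this list:
\begin{itemize}
\item[(a)] a quadric $\Q^d \subset \BP^{d+1}$, $d \geq 1$;
\item[(b)] a Segre variety $\BP^1 \times \BP^{d-1} \subset \BP^{2d-1}$, $d \geq 3$;
\item[(c)] the Grassmannian $\Gr(2,5) \subset \BP^9$;
\item[(d)] the spinor tenfold $\mathbb{S}_5 \subset \BP^{15}$;
\item[(e)] a nonsingular linear section of $\BP^1 \times \BP^2 \subset \BP^5$ of codimension $\leq 2$;
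\item[(f)] a nonsingular linear section of $\Gr(2,5) \subset \BP^9$ of codimension $\leq 3$.
\end{itemize}
\end{theorem}

Examples realizing each case are given in Section 2 of \cite{FH}. The proof in \cite{FH} uses a $\C^*$-action to show that $\Bl_S(\BP^{n-1})$ is a projective bundle over a manifold $Y$, and determines $Y$ from Sato's classification \cite{S2} of manifolds covered by large linear spaces. A case analysis follows for each $Y$. It relies on Russo's divisibility and classification theorems for manifolds with quadratic entry locus, the classifications of conic-connected manifolds and of Mukai manifolds, Mok's recognition theorem, two classification results of \cite{AS}, and a study of how entry loci intersect. The case where $Y$ is a projective space is also covered by Theorem A of Sarkar \cite{Sa}.

We keep the $\C^*$-action and the projective bundle, with a direct proof, and use none of the other results just listed. Let $m+1$ be the codimension of $S$ in $\BP^{n-1}$. Then $Y$ has dimension $2m$, and each $x \in S$ gives a linear space $\Pi_x \cong \BP^m$ in $Y$, with normal bundle $N$. Two general such spaces meet transversally in one point, so $c_m(N)=1$. For $m \geq 2$, we show that either $S$ is a Segre variety, or two computations of $K_S$ give $c_1(N) = \frac{m}{2}+1$. These values of $c_1(N)$ and $c_m(N)$ are compatible only for $m=2$ and $m=4$. The four standard facts recalled in Section \ref{s.review} are needed only after this, to name the varieties.

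Several of our tools come from earlier work. The contraction of secant lines (Lemma \ref{l.secant}) is from \cite{ES}, and the count of conics in Proposition \ref{p.index} is from Theorem 2.1 of \cite{R}. The map $\tau$ in Proposition \ref{p.N} is the tangential projection, studied for such varieties in \cite{IR}. Normal bundles of linear spaces are also the basis of \cite{S2}. Lemma \ref{l.uniform} uses the method of Sato \cite{S1} and Tango \cite{T} for uniform bundles and maps to Grassmannians, which becomes very short once $c_m(N)=1$ is known. The comparison of Euler numbers in Proposition \ref{p.four} is from \cite{FH}, and the description of $\Bl_{\mathbb{S}_5}(\BP^{15})$ at which that proposition arrives is known (Section 4 of \cite{K}).

\bigskip
The ground field is $\C$, and a manifold is a nonsingular irreducible variety. For a vector space or bundle $E$, we write $\BP E$ for the space of lines in $E$. A point of a projective space and a vector representing it are denoted by the same letter.

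\section{Statement of the classification of special systems of quadrics}\label{s.statement}

We follow the formulation in Section 2 of \cite{FH}.

\begin{definition}\label{d.special}
Let $\sigma: \Sym^2 U \to W \neq 0$ be a surjective linear map. Let $S \subset \BP U$ be the subscheme defined by $\sigma(u,u)=0$, and let $Z$ be the closure of the image of
\begin{equation}\label{e.Phi}
\Phi: \BP(\C \oplus U) \dasharrow \BP(\C \oplus U \oplus W), \qquad [t:u] \mapsto [t^2: tu: \sigma(u,u)].
\end{equation}
The base scheme of $\Phi$ is $S$, and $\Phi^{-1}$ is the projection of $Z$ from $\BP W$. We call $\sigma$ a {\em special system of quadrics} if $S$ and $Z$ are manifolds and $Z$ has Picard number 1.
\end{definition}

\begin{proposition}\label{p.reduce}
After embedding $Z$ by the complete linear system $|\sO_Z(1)|$, every special birational transformation of type $(2,1)$ has the form \eqref{e.Phi} for a special system of quadrics.
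\end{proposition}

\begin{proof}
Sections of $\sO_Z(1)$ pull back to quadrics containing $S$, so the new embedding does not change the base scheme. The sections defining $\Phi^{-1}$ pull back to $tx_0, \ldots, tx_n$ for a linear form $t$. Choose coordinates with $x_0=t$, and subtract combinations of these quadrics from the others to remove $t$ from them.
\end{proof}

\begin{example}[Section 2 of \cite{FH}]\label{e.Segre}
Let $U = \C^2 \otimes \C^d$ with $d \geq 3$, and let $\sigma_0: \Sym^2 U \to \wedge^2 \C^d$ be given by the $2 \times 2$ minors. Then $S = \BP^1 \times \BP^{d-1}$ and $Z = \Gr(2,d+2) \subset \BP(\wedge^2(\C^2 \oplus \C^d))$. The secant variety of a Grassmannian of lines consists of the bivectors of rank $\leq 4$. So if a subspace $K \subset \wedge^2 \C^d$ contains no nonzero bivector of rank $\leq 4$, then the projection from $\BP K$ embeds $Z$, and the induced system $\sigma_K: \Sym^2 U \to (\wedge^2 \C^d)/K$ is special. For $d \leq 5$ this condition forces $K=0$.
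\end{example}

By Proposition \ref{p.reduce}, Theorem \ref{t.intro} follows from the next statement, which is the more precise form of the classification given in \cite{FH}.

\begin{theorem}\label{t.main}
For a special system of quadrics $\sigma$, the manifold $S \subset \BP U$ is in the list of Theorem \ref{t.intro}. In case {\rm (b)}, $\sigma$ is one of the systems of Example \ref{e.Segre}. In the other cases, $W^* = H^0(\BP U, \sI_S(2))$.
\end{theorem}

\section{The projective bundle}\label{s.bundle}

\begin{notation}
Fix a special system of quadrics $\sigma$. Put
$$n = \dim U, \quad d = \dim S, \quad m = n-d-2, \quad \delta = d-m.$$
Thus $S$ has codimension $m+1$ in $\BP U$, and $n = 2m+\delta+2$. Regard $X = \Bl_S(\BP U)$ as the graph of $u \mapsto \sigma(u,u)$ in $\BP U \times \BP W$. Let $\pi$ and $\psi$ be its two projections, and put $Y = \psi(X)$.
\end{notation}

\begin{proposition}\label{p.bundle}
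$Y$ is a manifold, and there is a subbundle $E \subset U \otimes \sO_Y$ of rank $r \geq 2$ such that $X = \BP E \subset \BP U \times Y$.
\end{proposition}

\begin{proof}
The $\C^*$-action $[t:u:w] \mapsto [t: \lambda u: \lambda^2 w]$ preserves $Z$. The fixed scheme of a $\C^*$-action on a manifold is nonsingular \cite{I}, and the scheme $Y' = Z \cap \BP W$ is open and closed in the fixed scheme. So $Y'$ is nonsingular.

The graph of $\Phi$ is $\Bl_S(\BP(\C \oplus U))$ and the graph of $\Phi^{-1}$ is $\Bl_{Y'}(Z)$, so these two blow-ups coincide. The linear equations of $Y'$ pull back to the quadrics $t^2, tu$. Once the exceptional divisor over $S$ is subtracted, these cut out the strict transform $X$ of the hyperplane $t=0$. Hence $X$ is the exceptional divisor of $\Bl_{Y'}(Z)$, and $Y'=Y$. The same equations generate $N^*_{Y/Z}(1)$, so they realize $E = N_{Y/Z}(-1)$ as a subbundle of $(\C \oplus U) \otimes \sO_Y$ with $\BP E = X$. It lies in $U \otimes \sO_Y$ because $t=0$ on $X$. If $r=1$, then $Z \cong \Bl_S(\BP(\C \oplus U))$ would have Picard number 2.
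\end{proof}

If $m=0$, then $X = \BP U$ is a projective bundle with fibers of positive dimension. So $Y$ is a point, $\dim W=1$, and $S$ is a quadric. This is case (a) of Theorem \ref{t.main}. {\em From now on we assume $m \geq 1$.}

\begin{notation}
Let $H$ and $L$ denote the hyperplane classes of $\BP U$ and $\BP W$, as well as their pull-backs. The exceptional divisor $F \subset S \times Y$ of $\pi$ has class $2H-L$.
\begin{itemize}
\item[(1)] The fiber of $F$ over $x \in S$ is $\{x\} \times \Pi_x$. Here $\Pi_x \subset Y$ is a linear space of dimension $m$, since $L = 2H-F$ restricts to $\sO(1)$ on it.
\item[(2)] The fiber of $F$ over $y \in Y$ is the scheme $\Sigma_y = S \cap \BP E_y$. For $u \in E_y$, the vector $\sigma(u,u)$ is a multiple of $y$. So $\sigma$ restricts to a quadratic form $q: \Sym^2 E \to \sO_Y(-1)$, and $\Sigma_y \subset \BP E_y$ is defined by $q_y=0$.
\end{itemize}
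As $F$ is nonsingular, $q_y$ is nondegenerate for general $y$, by generic smoothness.
\end{notation}

\begin{proposition}\label{p.number}
We have the following.
\begin{itemize}
\item[(1)] $\Pic Y = \Z L$, $\ r = \delta+2$, $\ \dim Y = 2m$ and $K_X = -(\delta+2)H - mL$. In particular, $\delta \geq 0$.
\item[(2)] $S \subset \BP U$ is nondegenerate and linearly normal. If $\delta \geq 1$, then $H^1(S, \sO_S)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
The group $\Pic X = \Z H \oplus \Z F = \Z H \oplus \Z L$ also equals $\Z H \oplus \psi^* \Pic Y$. Restricting $K_X = -nH+mF = -(\delta+2)H-mL$ to a fiber of $\psi$ gives $r = \delta+2$, and then $\dim Y = n-r = 2m$. This proves (1).

We have $H^i(\BP U, \sI_S(k)) = H^i(X, (k-2)H+L)$. This vanishes for all $i$ when $-r < k-2 < 0$, because the line bundle has no cohomology on the fibers of $\psi$. Taking $k=1$, and $k=0$ if $\delta \geq 1$, gives (2).
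\end{proof}

\begin{lemma}\label{l.secant}
Let $\Lambda \subset \BP U$ be a linear space not contained in $S$. If $\Lambda \cap S$ contains a hypersurface of degree 2 in $\Lambda$, then $\Lambda \subset \BP E_y$ for a unique $y \in Y$. In particular, $\dim \Lambda \leq \delta+1$.
\end{lemma}

\begin{proof}
The quadrics defining $S$ become proportional on $\Lambda$, so $\psi \circ \pi^{-1}$ is constant on $\Lambda \setminus S$.
\end{proof}

\section{The normal bundle of $\Pi_x$}\label{s.normal}

For $x \in S$, let $N$ be the normal bundle of $\Pi_x$ in $Y$, and let $h$ be the hyperplane class of $\Pi_x$. The rank of $N$ is $m$. Define the integer $a$ by
\begin{equation}\label{e.KY}
-K_Y = (m+1+a)L, \qquad \mbox{so that} \qquad c_1(N) = ah.
\end{equation}
The normal bundle of $\{x\} \times \Pi_x$ in $F$ is trivial, so its normal bundle in $X$ has total Chern class $1-h$. The latter bundle surjects onto $N$, with kernel $V = T_{X/Y}|_{\{x\} \times \Pi_x}$. Thus
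\begin{equation}\label{e.chern}
c(V)\, c(N) = 1-h, \qquad {\rm rank}\, V = \delta+1.
\end{equation}
Since $\sigma$ defines $S$ as a scheme, the projective tangent space of $S$ at $x$ is $\bT_x S = \{u \in \BP U \mid \sigma(x,u)=0\}$. The open set $S^o = S \setminus \bT_x S$ is nonempty, as $S$ is nondegenerate.

\begin{proposition}\label{p.N}
For every $x \in S$, we have the following.
\begin{itemize}
\item[(1)] $c_m(N)=1$.
\item[(2)] $-K_S = (d+1-a)H$ in $\Pic S^o$.
\item[(3)] There is a point $y \in \Pi_x$ such that $N|_\ell \cong \sO(1)^{\oplus a} \oplus \sO^{\oplus (m-a)}$ for every line $\ell \subset \Pi_x$ through $y$. In particular, $0 \leq a \leq m$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $\tau: S^o \to \BP W$ by $\tau(x') = \sigma(x,x')$. It is given by linear forms with no common zero on $S^o$, so $\tau^*L = H$. Let $x' \in S^o$ and $y = \tau(x')$. Since $\sigma(x+x',x+x') = 2 \sigma(x,x')$, Lemma \ref{l.secant} for the line joining $x$ and $x'$ shows that $y$ is the only point of $Y$ with $x,x' \in \Sigma_y$. In other words,
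$$\Pi_x \cap \Pi_{x'} = \{y\}.$$
As $q_y(x,x') \neq 0$, the quadric $\Sigma_y$ is nonsingular of dimension $\delta$ at $x$ and at $x'$. Hence $F \to Y$ is smooth at $(x,y)$ and at $(x',y)$.

It follows that $F \cap \psi^{-1}(\Pi_x)$ is nonsingular of dimension $m+\delta = d$ along the graph $\Gamma \cong S^o$ of $\tau$. So $\Gamma$ is open in it, and the differential of $\psi$ induces an isomorphism
\begin{equation}\label{e.graph}
N_{\Gamma/F} \cong \tau^*N.
\end{equation}

Now $\Gamma$ is a section of $F \to S$ over $S^o$, so its normal space at $(x',y)$ is $T_y \Pi_{x'}$. Thus \eqref{e.graph} says that $\Pi_{x'}$ meets $\Pi_x$ transversally. The two have the same cohomology class in $Y$, so $c_m(N) = \Pi_x \cdot \Pi_{x'} = 1$. This is (1).

By Proposition \ref{p.number}, $K_F = (K_X+F)|_F = -\delta H - (m+1)L$. Since $L=H$ on $\Gamma$, adjunction and \eqref{e.graph} give $K_\Gamma = (-\delta-m-1+a)H$. This is (2).

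Finally, smoothness at $(x,y)$ shows that the trivial normal bundle of $\{x\} \times \Pi_x$ in $F$ maps onto $N$ at $y$. So on a line through $y$, every summand of $N$ has degree $\geq 0$. Every summand has degree $\leq 1$, because $N \subset N_{\Pi_x/\BP W}$ and the latter is a sum of copies of $\sO(1)$. This is (3).
\end{proof}

\begin{corollary}\label{c.delta}
If $m \geq 2$, then $\delta \geq 1$, and hence $d \geq 3$.
\end{corollary}

\begin{proof}
If $\delta=0$, then $V$ is a line bundle and \eqref{e.chern} reads $c(N) = (1-h)/(1-(a+1)h)$. So $1 = c_m(N) = a(a+1)^{m-1}$, which forces $m=1$.
\end{proof}

The next lemma will bound $m$.

\begin{lemma}\label{l.uniform}
Let $N$ be a vector bundle of rank $m$ on $\BP^m$ with $c_m(N)=1$, whose restriction to every line through a point $y$ is $\sO(1)^{\oplus a} \oplus \sO^{\oplus b}$. If $m$ is even and $m < 2a$, then $b \leq 1$.
\end{lemma}

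\begin{proof}
Assume $b \geq 1$. Let $\rho: \Bl_y(\BP^m) \to \BP^{m-1}$ be the projection from $y$. Pull back to the blow-up the bundle $N$ and the hyperplane classes $h$ of $\BP^m$ and $f$ of $\BP^{m-1}$. Then $f^m=0$ and $h^j f^{m-j}=1$ for $1 \leq j \leq m$. Since the splitting type is constant on the fibers of $\rho$, there is an exact sequence of vector bundles
$$0 \to \rho^*A \otimes \sO(h) \to N \to \rho^*B \to 0,$$
where $A = \rho_*(N(-h))$ has rank $a$ and $B$ has rank $b$. On the exceptional divisor, which is a section of $\rho$, it becomes
\begin{equation}\label{e.AB}
0 \to A \to \sO^{\oplus m} \to B \to 0.
\end{equation}
So $A^*$ and $B$ are globally generated, and their Chern polynomials $\alpha(z) = \sum_{i=0}^a \alpha_i z^i$ and $\beta(z) = \sum_{j=0}^b \beta_j z^j$ have nonnegative integer coefficients. Put $\epsilon = (-1)^a \alpha_a$. The first sequence gives
$$1 = c_m(N) = \beta_b f^b \sum_{i=0}^a (-1)^i \alpha_i f^i h^{a-i} = \beta_b \, (\alpha(-1) - \epsilon).$$
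Thus $\beta_b=1$ and $\alpha(-1) = 1+\epsilon$. By \eqref{e.AB}, $\alpha(-z)\beta(z) \equiv 1$ modulo $z^m$, so
$$\alpha(-z)\beta(z) = 1 + \epsilon z^m.$$
At $z=1$ this reads $(1+\epsilon)\beta(1) = 1+\epsilon$. As $\beta(1) \geq 2$, we get $\epsilon=-1$, and so $\alpha_a=1$. Since $m$ is even, $\alpha(z)\beta(-z) = 1-z^m$. As $\alpha(1) \neq 0$, the polynomial $\alpha(z)$ divides $1+z+\cdots+z^{m-1}$ in $\Z[z]$. Therefore
\begin{equation}\label{e.divide}
\alpha(1) \mbox{ divides } m.
\end{equation}

All the $\alpha_i$ are positive. Indeed, for $1 \leq i \leq a$ the number $\alpha_i$ is the degree of the locus where $a-i+1$ general sections of $A^*$ are dependent. This locus contains the zero locus of the first section, which is nonempty as $\alpha_a=1$. Next, let $\xi = c_1(\sO_{\BP B^*}(1))$, a nef class. By \eqref{e.AB}, $\alpha_i = \xi^{b-1+i} f^{m-1-i}$. So the Khovanskii--Teissier inequalities for two nef classes (Example 1.6.4 in \cite{L}) give $\alpha_i^2 \geq \alpha_{i-1}\alpha_{i+1}$.

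Thus $\log \alpha_i$ is concave in $i$ and vanishes at $i=0$ and $i=a$. Either $\alpha_i \geq 2$ for all $0<i<a$, or $\alpha_i=1$ for all $i$. In the first case $\alpha(1) \geq 2a > m$, contradicting \eqref{e.divide}. In the second case $a+1$ divides $m$, and $m<2a$ gives $m=a+1$.
\end{proof}

\section{Review of classical results}\label{s.review}

These are the only classification results that we use.

\begin{itemize}
\item[(R1)] (del Pezzo, Bertini; see \cite{EH}.) A nondegenerate projective manifold of codimension 2 has degree $\geq 3$. If its degree is 3, it is $\BP^1 \times \BP^2 \subset \BP^5$ or a nonsingular linear section of it of codimension $\leq 2$.
\item[(R2)] (Kobayashi and Ochiai \cite{KO}.) Let $M$ be a projective manifold of dimension $k$, with an ample class $L$. If $-K_M = (k+1)L$, then $(M,L) \cong (\BP^k, \sO(1))$. If $-K_M = kL$, then $(M,L) \cong (\Q^k, \sO(1))$.
\item[(R3)] (Fujita; Section 8 of \cite{Fj}.) A nondegenerate linearly normal manifold $M^d \subset \BP^{d+3}$ with $d \geq 3$ and $-K_M = (d-1)H$ has degree 5, and is a linear section of $\Gr(2,5) \subset \BP^9$ of codimension $6-d$.
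\item[(R4)] (Ulrich bundles on quadrics; see \cite{B} and \cite{O}.) Let $G$ be a vector bundle of rank 8 on $\Q^8$ such that $H^i(G(-k))=0$ for all $i$ and all $1 \leq k \leq 8$. Then $G$ is the dual of one of the two spinor bundles. In particular, it is homogeneous under ${\rm Spin}_{10}$, and $H^0(G)$ is a half-spin representation.
\end{itemize}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

\subsection{Classification when $m=1$}

\begin{proposition}\label{p.one}
If $m=1$, then $S$ is $\BP^1 \times \BP^2$ or is as in {\rm (e)}, and $(Y,L) \cong (\BP^2, \sO(1))$.
\end{proposition}

\begin{proof}
Proposition \ref{p.N} (1) gives $a=1$, so $(Y,L) \cong (\BP^2, \sO(1))$ by \eqref{e.KY} and (R2). Hence $S$ lies on three independent quadrics, all irreducible as $S$ is nondegenerate. So $S$ is contained in the complete intersection of two of them and is not equal to it. Thus $\deg S \leq 3$, and (R1) applies.
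\end{proof}

\subsection{Reduction to $m=2$ or $m=4$}

Since $S$ is not linear, $\bT_x S \not\subset S$ and $\dim (S \cap \bT_x S) \leq d-1$ for all $x \in S$. We distinguish two cases.

\begin{proposition}\label{p.Segre}
If $m \geq 2$ and $\dim(S \cap \bT_x S) = d-1$ for all $x \in S$, then $S$ is as in {\rm (b)}.
\end{proposition}

\begin{proof}
The set $S \cap \bT_x S$ is cut out in $\bT_x S$ by quadrics singular at $x$, so it is a cone with vertex $x$. The union $P_x$ of its components of dimension $d-1$ is a hypersurface of degree $\leq 2$ in $\bT_x S$. Degree 2 is excluded by Lemma \ref{l.secant}, since $d = m+\delta > \delta+1$. So $P_x$ is a linear space through $x$. It is the only linear space of dimension $d-1$ in $S$ through $x$, since any such space lies in $\bT_x S$. Hence the divisors $P_x$ form a partition of $S$, necessarily uncountable.

By Corollary \ref{c.delta} and Proposition \ref{p.number} (2), $H^1(S, \sO_S)=0$, so $\Pic S$ is countable. Thus two disjoint divisors $P_x$ are linearly equivalent. They span a pencil without base points, whose members have degree 1 and so are linear spaces. Being linearly normal, $S$ is a rational normal scroll $S(e_1, \ldots, e_d)$, with $1 \leq e_1 \leq \cdots \leq e_d$ and
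$$\sum_{i=1}^d (e_i-1) = n-2d = 2-\delta \leq 1.$$
As $d \geq 3$, we have $e_1=e_2=1$. The quadric surface $S(1,1) \subset S$ spans a $\BP^3$. This $\BP^3$ is not contained in $S$, since it has no nonconstant morphism to $\BP^1$. Lemma \ref{l.secant} gives $\delta \geq 2$. So every $e_i$ is 1, and $S = \BP^1 \times \BP^{d-1}$.
\end{proof}

\begin{proposition}\label{p.index}
If $m \geq 2$ and $\dim(S \cap \bT_x S) \leq d-2$ for some $x \in S$, then $-K_S = (d+1-a)H$, and $(m,a)$ is $(2,2)$ or $(4,3)$.
\end{proposition}

\begin{proof}
Here $\Pic S = \Pic S^o$, so the formula for $K_S$ is Proposition \ref{p.N} (2).

The nonsingular conics in $S$ whose planes are not contained in $S$ form an open subset $\sC$ of the Hilbert scheme of $S$. By Lemma \ref{l.secant}, they correspond bijectively to pairs consisting of a point $y \in Y$ and a plane in $\BP E_y$ on which $q_y$ is nondegenerate. A general $\Sigma_y$ is a nonsingular quadric of dimension $\delta \geq 1$. So $\sC$ is irreducible of dimension $2m+3(\delta-1)$, and its members cover a dense subset of $S$. A general member $C$ is therefore a free rational curve, and $\dim \sC = -K_S \cdot C + d-3$. Hence
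$$2m+3(\delta-1) = 2(d+1-a)+d-3.$$
Since $d=m+\delta$, this says $m = 2a-2$. By Proposition \ref{p.N} (1) and (3), Lemma \ref{l.uniform} applies to $N$ and gives $a-2 = m-a \leq 1$.
\end{proof}

\subsection{Classification when $m=2$ or $m=4$}

\begin{proposition}\label{p.two}
In Proposition \ref{p.index}, if $(m,a)=(2,2)$, then $S$ is as in {\rm (c)} or {\rm (f)}, and $(Y,L) \cong (\BP^4, \sO(1))$.
\end{proposition}

\begin{proof}
We have $S \subset \BP^{d+3}$ and $-K_S = (d-1)H$. By Proposition \ref{p.number} (2) and Corollary \ref{c.delta}, (R3) applies to $S$. Since $-K_Y = 5L$, (R2) applies to $Y$.
\end{proof}

\begin{proposition}\label{p.four}
In Proposition \ref{p.index}, if $(m,a)=(4,3)$, then $S$ is as in {\rm (d)}, and $(Y,L) \cong (\Q^8, \sO(1))$.
\end{proposition}

\begin{proof}
Since $-K_Y = 8L$, (R2) gives $(Y,L) \cong (\Q^8, \sO(1))$. We obtain three conditions on the rank $r = \delta+2 = n-8$ of $E$.
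\begin{itemize}
\item[(1)] Computing the Euler number of $X$ from $\pi$ and from $\psi$ gives $r+8+4\chi(S) = 10r$. So 4 divides $r$.
\item[(2)] The normal bundle of a linear $\BP^4$ in $\Q^8$ is the kernel of a surjection $\sO(1)^{\oplus 5} \to \sO(2)$. By \eqref{e.chern}, $c(V) = (1-h)(1+2h)(1+h)^{-5}$, so $c_4(V) = 70-35-30 \neq 0$. Hence $r-1 \geq 4$.
\item[(3)] Comparing $K_X = -rH-4L$ with $K_X = -rH + K_Y + c_1(E^*)$ gives $c_1(E^*) = 4L$. So the determinant of $q: E \to E^*(-1)$ is a nonzero section of $\sO_Y(8-r)$. Hence $r \leq 8$.
\end{itemize}
Therefore $r=8$, $n=16$ and $d=10$. By (3), $q$ is an isomorphism $E \cong E^*(-1)$.

As $S$ has codimension 5, we have $R\pi_* \sO_X(kF) = \sO_{\BP U}$ for $0 \leq k \leq 4$. For these $k$,
$$H^i(Y, E^*(-k)) = H^i(X, (1-2k)H+kF) = H^i(\BP^{15}, \sO(1-2k)).$$
So $H^0(E^*) = U^*$, and $E^*(-k)$ has no cohomology for $1 \leq k \leq 4$. The Serre dual of $E^*(-k)$ is $E(k-8) \cong E^*(k-9)$, so the same holds for $5 \leq k \leq 8$. By (R4), $U$ is a half-spin representation of ${\rm Spin}_{10}$ and $\pi: \BP E \to \BP U$ is equivariant. Now $S$ is the locus over which $\pi$ is not an isomorphism. It is therefore invariant, and contains the unique closed orbit $\mathbb{S}_5 \subset \BP U$. Both have dimension 10, so $S = \mathbb{S}_5$.
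\end{proof}

\subsection{The linear systems}

We have shown that $S$ is in the list, which proves Theorem \ref{t.intro}. It remains to determine the subspace
$$W^* \subset H^0(\BP U, \sI_S(2)) = H^0(X,L) = H^0(Y,L),$$
which embeds $Y$. In Propositions \ref{p.one}, \ref{p.two} and \ref{p.four}, $Y$ is $\BP^2$, $\BP^4$ or $\Q^8$, and no proper subspace of $H^0(Y,L)$ embeds it. In case (b), $H^0(\BP U, \sI_S(2))$ is spanned by the $2 \times 2$ minors. So $|L|$ embeds $Y$ as $\Gr(2,d) \subset \BP(\wedge^2 \C^d)$, and $W = (\wedge^2 \C^d)/K$ for some subspace $K$. The projection from $\BP K$ embeds $\Gr(2,d)$, so $K$ contains no nonzero bivector of rank $\leq 4$. Thus $\sigma$ is as in Example \ref{e.Segre}, and Theorem \ref{t.main} is proved. \qed

\end{document}
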